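\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Configuration spaces of Kaleidocycles]
{Connectedness and singularities of the configuration spaces of Kaleidocycles}
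\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53A17, 53A70; Secondary 70B15, 58E05, 33E05}
\keywords{Kaleidocycle, Configuration space, Morse--Bott function, Monodromy, Elliptic function}

\begin{abstract}
A Kaleidocycle is a ring of $k$ congruent tetrahedra whose consecutive hinges make a fixed torsion angle. Kaji, Kajiwara and Shigetomi constructed periodic motions of Kaleidocycles at special torsion angles. We study the whole configuration space at every torsion angle. For all $k\ge6$ we determine when it is non-empty, its dimension, and its number of components. For $k\ge8$ it is always connected. The proof shows that, away from tree-like states, the torsion angle is a Morse--Bott function on the space of all Kaleidocycles. We list its critical circles and compute their indices. This settles a conjecture of the three authors: their Kaleidocycles are all critical points of the torsion angle, but those with $m\ge4$ half-periods of curvature are saddles and not extrema.
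\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a positive integer $k$, an angle $0<\lambda<\pi$ and a sign $\epsilon=\pm$. The object of this paper is the space
\begin{align}\label{eq:M}
\cM^\epsilon_{k,\lambda}=\Bigl\{(b_0,\dots,b_k)\in(S^2)^{k+1}\Bigm|\ &\la b_{n-1},b_n\ra=\cos\lambda\quad(1\le n\le k),\\
&\sum_{n=1}^{k}b_{n-1}\times b_n=0,\quad b_k=\epsilon b_0\Bigr\}\Big/SO(3).\nonumber
\end{align}
Its points, called \emph{states}, are the shapes of a \emph{Kaleidocycle}: a ring of $k$ congruent equifacial tetrahedra with hinge directions $b_n$ and torsion angle $\lambda$. The ring is \emph{oriented} if $\epsilon=+$ and \emph{non-oriented} if $\epsilon=-$. The model allows the tetrahedra to pass through each other.

Kaji, Kajiwara and Shigetomi \cite[Theorem 6.1]{KKS} used theta functions to show that, for each $k\ge6$ and each integer $3\le m\le k/2$, there is a value of $\lambda$ for which the configuration space contains an explicit circle. Their theorem concerns only these angles and these circles. They conjectured that the angles are minimal or maximal, or, in a second formulation, critical \cite[Conjecture 7.1]{KKS}.

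Our main result (Theorem \ref{thm:main}) covers every angle and every state. For $k\ge6$, the space $\cM^\epsilon_{k,\lambda}$ is non-empty exactly when $\lambda$ belongs to the interval $J^\epsilon_k$ in the table
\begin{equation}\label{eq:J}
\begin{array}{c|cc}
 & k\text{ even} & k\text{ odd}\\ \hline
\epsilon=- & [\lambda_k,\pi-\lambda_k] & [\lambda_k,\pi)\\
\epsilon=+ & (0,\pi) & (0,\pi-\lambda_k]
\end{array}
\end{equation}
where $\lambda_k$ is the angle belonging to $m=3$. Every state lies on an embedded circle. In the interior of $J^\epsilon_k$ the dimension is $k-6$, except in the oriented cases $k=6,8$. For $k\ge8$, \emph{any two states with the same $\lambda$ and $\epsilon$ are joined by a motion}. For $k=7$ this is false.

The idea is to regard $\lambda$ as a function on the union of all the spaces $\cM^\epsilon_{k,\lambda}$. Away from certain tree-like states it is a Morse--Bott function, and we find all its critical circles and their indices (Theorem \ref{thm:morse}). The circles of \cite{KKS} are among them, with index $m-3$. Hence the second formulation of the conjecture is true, while the first is false for every $m\ge4$.

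The shape of the table \eqref{eq:J} and the generic dimension $k-6$ were reported by Kaji \cite{Ka} on the basis of numerical experiments and a count of equations. The end points of the intervals are the M\"obius Kaleidocycles, whose single degree of freedom was observed in \cite{Ka,SF}; they are the extrema of our function. The connection with integrable systems goes back to \cite{KKP}. A different family of six-rings, with alternating twists, is treated in \cite{Ko}.

Several of our tools are known in other settings. Kapovich and Millson \cite{KM} showed that the singularities of spaces of spherical polygons are quadratic cones, with signatures given by backtracks and a winding number, and Theorem \ref{thm:morse} is an analogue of their result. The recurrence in \S\ref{sec:singular} is the McMillan map. It belongs, together with its elliptic solutions and its Lax form, to the theory of discrete elastic curves \cite{BS,HSS}. Smooth closed elastic rods of constant torsion, labelled like ours by two integers, appear in \cite{CI}. The factorisation in Lemma \ref{lem:factor} is the one used in quantum signal processing \cite{LYC,Haah}.

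\medskip
Section \ref{sec:models} encodes a state by a quaternionic trigonometric polynomial. Section \ref{sec:singular} classifies the singular states without backtracks. Section \ref{sec:morse} computes the Hessian of the torsion angle. Section \ref{sec:main} proves the main theorem, and Section \ref{sec:examples} gives examples.

The proof has three steps. We first show that a singular state without backtracks is elliptic, and that the closure condition has exactly one solution for each admissible pair of integers. We then write the Hessian as a sum of residues, which makes its signature visible. Morse theory then gives connectedness, apart from one circle of index one and from the case with tree-like states. These two cases are handled by constructing and deforming polynomials.

\section{Geometric and polynomial models of a Kaleidocycle}\label{sec:models}

\subsection{Hinges and backtracks}
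Extend a state by $b_{n+k}=\epsilon b_n$. Its \emph{central curve} is the closed polygon with $\gamma_0=0$ and unit edges $\gamma_{n+1}-\gamma_n=b_n\times b_{n+1}/\sin\lambda$. The $n$-th \emph{hinge} is the oriented line through $\gamma_n$ with direction $b_n$. The \emph{curvature angle} $\kappa_n\in\R/2\pi\Z$ is the angle about $b_n$ from the incoming edge to the outgoing edge, so $\kappa_{n+k}=\epsilon\kappa_n$. A state is determined by $\lambda$ and $\kappa=(\kappa_1,\dots,\kappa_k)$, and we put
\[
\cX^\epsilon_k=\bigcup_{0<\lambda<\pi}\cM^\epsilon_{k,\lambda}\subset(0,\pi)\times(\R/2\pi\Z)^k .
\]
The function $\lambda:\cX^\epsilon_k\to(0,\pi)$ is proper, and it is invariant under the relabelling $n\mapsto n+1$. The \emph{duality} $b_n\mapsto(-1)^nb_n$ identifies $\cM^\epsilon_{k,\lambda}$ with $\cM^{(-1)^k\epsilon}_{k,\pi-\lambda}$.

A \emph{backtrack} is an index with $\kappa_n=\pi$, which means that the hinges $n-1$ and $n+1$ coincide. If $k\ge3$, deleting the hinges $n$ and $n+1$ then gives a state with $k-2$ hinges. Conversely, a backtrack can be inserted at any hinge, and the new hinge can be chosen freely in a circle of positions.

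A state is \emph{reduced} if it has no backtrack. Repeated deletion ends either at a reduced state or at the state $(b_0,b_1,b_0)$. In the second case we call the original state \emph{tree-like}. Tree-like states occur exactly when $\epsilon=+$ and $k$ is even. For each $\lambda$ they form a finite union of tori of dimension $k/2-1$.

\subsection{The monodromy}
Identify $\R^3$ with the imaginary quaternions, with basis $e_1,e_2,e_3=e_1e_2$. We call the span of $e_1,e_2$ \emph{horizontal} and write $\T=\exp(\R e_3)$. Put $\sigma=1$ if $\epsilon=+$ and $\sigma=e_1$ if $\epsilon=-$. For any real sequence with $\kappa_{n+k}=\epsilon\kappa_n$, define functions of a variable $s$ by
\begin{gather*}
F_0=1,\qquad F_n=F_{n-1}\,e^{se_1/2}e^{\kappa_ne_3/2},\qquad
T_n=F_ne_1F_n^{-1},\qquad B_n=F_ne_3F_n^{-1},\\
V=F_k\sigma=A+\vec V .
\end{gather*}
Here $A$ and $\vec V$ are the scalar and vector parts of the \emph{monodromy} $V$. The angles modulo $2\pi$ determine $V$ up to sign. Throughout, $c=\cos s$ and a prime denotes $d/ds$. The definitions give $F_{n+k}=VF_n\sigma^{-1}$, $B_n\times B_{n+1}=\sin s\,T_n$, and
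\begin{equation}\label{eq:basic}
V'V^{-1}=\frac12\sum_{n=0}^{k-1}T_n,\qquad
\frac{\partial V}{\partial\kappa_n}V^{-1}=\frac12B_n,\qquad
V(-s)=\epsilon\,e_3V(s)e_3^{-1}.
\end{equation}

Place a state so that $\gamma_1=e_1$ and $b_0=e_3$. Then $F_n(\lambda)$ is its Frenet frame, and
\[
T_n(\lambda)=\gamma_{n+1}-\gamma_n,\qquad B_n(\lambda)=b_n,\qquad B_n'(\lambda)=\gamma_n\times b_n .
\]
The frame closes if and only if $V(\lambda)=\pm1$, and the polygon closes if and only if $V'(\lambda)=0$. Since $|V|=1$, we obtain the following.

\begin{lem}\label{lem:closure}
A pair $(\lambda,\kappa)$ belongs to $\cX^\epsilon_k$ if and only if $\vec V(\lambda)=\vec V'(\lambda)=0$.
\end{lem}

Let $\cP_d$ be the space of real-valued linear combinations of $e^{ils/2}$ with $|l|\le d$ and $l\equiv d \pmod 2$. An element has \emph{exact degree} $d$ if its coefficient of $e^{ids/2}$ is non-zero, and it then has $d$ zeros in $\C/2\pi\Z$. The components of $V$ lie in $\cP_k$. We extend $\la\cdot,\cdot\ra$ bilinearly to $\C^3$.

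\begin{lem}\label{lem:degree}
If no $\kappa_n$ equals $\pi$, then $A$ has exact degree $k$, and the functions $B_0,\dots,B_k$ are linearly independent.
\end{lem}
\begin{proof}
We have $e^{se_1/2}=\pi_+e^{is/2}+\pi_-e^{-is/2}$ with $\pi_\pm=(1\mp ie_1)/2$. These idempotents satisfy $\pi_+e^{\kappa e_3/2}\pi_+=\cos(\kappa/2)\pi_+$ and $\pi_+e_3=e_3\pi_-$. Hence the top coefficient of $A$ has modulus $\frac12\prod_{n=1}^k|\cos(\kappa_n/2)|$. For $n\ge1$, the top coefficient of $B_n$, that of $e^{ins}$, is $\prod_{l=1}^{n-1}\cos^2(\kappa_l/2)\,e_3\pi_-\ne0$.
\end{proof}

Relabelling conjugates $V$, and $e^{se_1/2}e_3e^{se_1/2}=e_3$. So deleting a backtrack preserves $\pm A$. By Lemma \ref{lem:degree}, a state is tree-like if and only if $A\equiv\pm1$. In particular, the tree-like states form a closed set.

\subsection{Recovering a state from a polynomial}
In this subsection $\epsilon=+$. Let $\mathcal U_k$ be the set of quaternion-valued functions $U$ with components in $\cP_k$ such that $|U|=1$ and $U(-s)=e_3U(s)e_3^{-1}$. For $\cN\subset\mathcal U_k$, let $\Sigma(\cN)$ be the set of those $\kappa$ for which $V$ or $-V$ is $\T$-conjugate to an element of $\cN$.

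\begin{lem}[cf.\ \cite{LYC,Haah}]\label{lem:factor}
If $\cN\subset\mathcal U_k$ is non-empty, compact and connected, then so is $\Sigma(\cN)$.
\end{lem}
\begin{proof}
The top terms of $U\in\mathcal U_k$ are $a\cos(ks/2)+b\sin(ks/2)$, where $a\in\R+\R e_3$ and $b$ is horizontal. From $|U|=1$ we get $|a|=|b|$. For a horizontal unit vector $u$, the function $e^{-su/2}U$ lies in $\mathcal U_{k-1}$ if and only if $b=ua$. This has one solution if $a\ne0$ and a circle of solutions if $a=0$. Repeating, we obtain factorisations
\[
U=e^{su_1/2}\cdots e^{su_k/2}z,\qquad z\in\T .
\]
A compact space that maps continuously onto a connected Hausdorff space with connected fibres is connected. Applying this $k$ times, we see that the set of all factorisations of elements of $\cN$ is compact and connected. Let $\kappa_n$ be the angle from $u_n$ to $u_{n+1}$, where $u_{k+1}=zu_1z^{-1}$. This maps the set of factorisations continuously onto $\Sigma(\cN)$.
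\end{proof}

\section{Singular Kaleidocycles in terms of elliptic functions}\label{sec:singular}

\subsection{Stresses and a recurrence for the curvature}
Fix a state. Let $\mathfrak g$ be the six-dimensional space of $1$-jets at $s=\lambda$ of $\R^3$-valued functions, with the non-degenerate pairing
\[
(\xi\mid\eta)=\la\xi,\eta\ra'(\lambda).
\]
The jet of $B_n$ is the Pl\"ucker vector of the $n$-th hinge. Rigid motions act on $\mathfrak g$ by conjugation with jets of unit quaternions, and they preserve the pairing. A \emph{stress} is a non-zero $\xi\in\mathfrak g$ with $(\xi\mid B_n)=0$ for all $n$. The state is \emph{singular} if it has a stress, that is, if its hinges do not span $\mathfrak g$.

For a sequence without backtracks put $h_n=\tan(\kappa_n/2)$. We shall consider the recurrence
\begin{equation}\label{eq:mcm}
(1+h_n^2)(h_{n+1}+h_{n-1})=2\beta h_n,\qquad\beta\in\R,
\end{equation}
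together with $\alpha_n=h_nh_{n+1}-\beta$ and
\begin{equation}\label{eq:X}
X_n=(\alpha_n+c)\,e_1+(h_{n+1}-h_nc)\,e_2-h_n\sin s\,e_3,\qquad X=X_0 .
\end{equation}

\begin{prop}\label{prop:stress}
Every solution of \eqref{eq:mcm} satisfies $X_n=F_n^{-1}XF_n$ for all $s$. A reduced state is singular if and only if it satisfies \eqref{eq:mcm} for some $\beta$. Its stress is then the jet of $X/\sin s$, up to a factor.
\end{prop}
\begin{proof}
In this proof, horizontal vectors are written as complex numbers. Let $\xi$ be a stress. The third component of $F_n^{-1}\xi F_n$ is a constant jet $-\eta_n$. Since $\sin\lambda\neq0$, there are unique $a_n,d_n\in\C$ such that $\sin s\,F_n^{-1}\xi F_n$ is the jet of $(a_n+d_nc,\,-\eta_n\sin s)$.

We pass from $n$ to $n+1$ by rotating through $-s$ about $e_1$ and then through $-\kappa_{n+1}$ about $e_3$. The new third component is
\begin{equation}\label{eq:third}
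-\bigl(\operatorname{Im}a_n+(\operatorname{Im}d_n+\eta_n)c\bigr)\sin s .
\end{equation}
Hence $a_n=\alpha_n+i\eta_{n+1}$ and $d_n=\delta_n-i\eta_n$ for some real $\alpha_n,\delta_n$. With these values the rotated function equals
\[
\bigl(e^{-i\kappa_{n+1}}\{\alpha_n-i\eta_n+(\delta_n+i\eta_{n+1})c\},\ -\eta_{n+1}\sin s\bigr)
\]
for all $s$. Thus stresses correspond to the non-zero real solutions of
\begin{equation}\label{eq:system}
\begin{aligned}
\alpha_{n+1}+i\eta_{n+2}&=e^{-i\kappa_{n+1}}(\alpha_n-i\eta_n),\\
\delta_{n+1}-i\eta_{n+1}&=e^{-i\kappa_{n+1}}(\delta_n+i\eta_{n+1}).
\end{aligned}
\end{equation}
Multiply the second equation by $e^{i\kappa_{n+1}/2}$. Since there is no backtrack, it says that $\delta_n=\delta$ is constant and $\eta_n=\delta h_n$. If $\delta=0$, the first equation forces $\kappa_n=0$ for all $n$. The central curve then has constant tangent if $\lambda$ is the torsion angle of a straight chain, and it cannot close. Hence $\delta\neq0$ for every stress, so the stress is unique up to a factor.

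Take $\delta=1$. The first equation becomes
\[
(\alpha_{n+1}+ih_{n+2})(1+ih_{n+1})=(\alpha_n-ih_n)(1-ih_{n+1}).
\]
Its real part says that $h_nh_{n+1}-\alpha_n$ is a constant $\beta$. Its imaginary part is
\begin{equation}\label{eq:alpha}
h_n+h_{n+2}+(\alpha_n+\alpha_{n+1})h_{n+1}=0,
\end{equation}
which is then \eqref{eq:mcm}. Conversely, any solution of \eqref{eq:mcm} solves \eqref{eq:system}, and this gives $X_n=F_n^{-1}XF_n$.
\end{proof}

Let $h$ be a solution of \eqref{eq:mcm} with $h_{n+k}=\epsilon h_n$, not necessarily coming from a closed curve. Then $X_k=\sigma X\sigma^{-1}$, so $V$ commutes with $X$. We have $\la X,X\ra=R$, where
\begin{equation}\label{eq:R}
R=(c-\beta)^2+I,\qquad I=h_n^2+h_{n+1}^2-2\beta h_nh_{n+1}+h_n^2h_{n+1}^2,
\end{equation}
and $I$ is independent of $n$. Moreover,
\begin{equation}\label{eq:c0}
\la X,T_n\ra=\alpha_n+c,\qquad
\la X,V'V^{-1}\ra=\frac k2(c-c_0),\qquad c_0:=-\frac1k\sum_{n=0}^{k-1}\alpha_n .
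\end{equation}

\begin{lem}\label{lem:I}
A reduced singular state has $I>0$.
\end{lem}
\begin{proof}
Since $V'(\lambda)=0$, we have $c_0=\cos\lambda$. Two consecutive $h_n$ cannot vanish, because the curve is not straight. Suppose that $I\le0$. Then $\beta h_nh_{n+1}>0$ for all $n$, so the $k$-periodic ratios $\rho_n=h_{n+1}/h_n$ all have the same sign. Dividing \eqref{eq:alpha} by $h_{n+1}$ and summing gives $2kc_0=\sum(\rho_n+\rho_n^{-1})$. Hence $|c_0|\ge1$, a contradiction.
\end{proof}

\subsection{Solution of the recurrence}
We use Jacobi functions of modulus $\mu\in(0,1)$, with the notation of Appendix \ref{app}. For $0<w<2K$ and $t\in\R/4K\Z$, put
\begin{equation}\label{eq:cn}
h_n=\frac{\mu\sn w}{\dn w}\cn(nw+t),\qquad
\beta=\frac{\cn w}{\dn^2w},\qquad
I=\Bigl(\frac{\mu\mu_*\sn^2w}{\dn^2w}\Bigr)^2 .
\end{equation}
Then \eqref{eq:mcm} follows from \eqref{A1}, and \eqref{eq:R} follows by squaring \eqref{A2}. The number $\zeta=\beta+i\sqrt I$ satisfies
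\begin{equation}\label{eq:zeta}
\zeta=\frac{\mu_*\cn w+i\mu}{\mu_*+i\mu\cn w},\qquad
\frac{1-\zeta}{1+\zeta}=e^{-2i\arcsin\mu}\,\frac{1-\cn w}{1+\cn w}.
\end{equation}
Hence each pair $(\beta,I)$ with $I>0$ comes from exactly one $(\mu,w)$.

The curve \eqref{eq:R} in the $(h_0,h_1)$-plane meets each ray from the origin once, so it is a circle. By \eqref{A1}, the map $t\mapsto(h_0,h_1)$ embeds $\R/4K\Z$ in this circle, so it is onto. Thus \eqref{eq:cn} gives all solutions with $I>0$. The same embedding shows that $h_{n+k}=\epsilon h_n$ if and only if
\begin{equation}\label{eq:w}
w=2Km/k,\qquad m\in\Z,\quad 0<m<k,\quad(-1)^m=\epsilon .
\end{equation}
In this case the sum in \eqref{eq:c0} telescopes by \eqref{A2} and \eqref{A3}, and
\begin{equation}\label{eq:c0Z}
c_0=\cn w+\frac{\sn w}{\dn w}Z(w).
\end{equation}
In particular, $c_0$ is independent of $t$ and has the sign of $k-2m$.

\subsection{The closure condition}
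Assume \eqref{eq:cn} and \eqref{eq:w}. As a function of $s$, $R$ has only simple zeros, and none is real. Hence $X$ has no complex zero. Since $V$ commutes with $X$, we can write $\vec V=gX$ with a trigonometric polynomial $g$. From $|V|=1$ and \eqref{eq:c0} we get
\begin{equation}\label{eq:Ag}
1-A^2=g^2R,\qquad A'=-\frac k2(c-c_0)g .
\end{equation}
By Lemma \ref{lem:degree}, $g$ has exact degree $k-2$. For real $s$ there is a smooth real function $p$ such that
\begin{equation}\label{eq:p}
V=\cos p+\frac{X}{\sqrt R}\sin p,\qquad p'=\frac k2\,\frac{c-c_0}{\sqrt R},\qquad |p'|\le\frac k2 .
\end{equation}
The inequality follows from the first formula in \eqref{eq:basic}.

If $\epsilon=-$, then $A(0)=0$. If $\epsilon=+$, then $\vec V(0)$ is parallel both to $e_3$ and to the horizontal vector $X(0)$, so it vanishes. The same alternative holds at $s=\pi$. Therefore
\begin{equation}\label{eq:p0}
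p(0)\in\frac{m\pi}2+\pi\Z,\qquad p(\pi)\in\frac\pi2\Z .
\end{equation}
Fix $k$, $m$ and $t$, and put $\Delta_\mu(s)=p(s)-p(0)$. This function does not depend on $t$.

\begin{lem}\label{lem:mono}
We have $\Delta_\mu(\pi)=(2m-k)\pi/2$. For $0<s<\pi$, the number $\Delta_\mu(s)$ is strictly decreasing in $\mu$. Finally, $\max_{[0,\pi]}\Delta_\mu$ tends to $m\pi/2$ as $\mu\to0$, and to $\max(0,2m-k)\pi/2$ as $\mu\to1$.
\end{lem}
\begin{proof}
As $\mu\to0$ we have $I\to0$ and $\beta,c_0\to\cos(\pi m/k)$. Thus $p'$ converges boundedly to $\frac k2\operatorname{sgn}(\pi m/k-s)$ almost everywhere on $[0,\pi]$. This gives the first limit. It also gives $\Delta_\mu(\pi)$, which is independent of $\mu$ by \eqref{eq:p0}.

Let a dot denote $\partial/\partial\mu$. Differentiating $1-A^2=g^2R$ shows that $g$ divides $A\dot A$. Since $A$ and $g$ have no common zero, $\dot A/g\in\cP_2$. This function is odd, because $A$ and $g$ have opposite parities by \eqref{eq:Ag}. Therefore
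\[
\dot\Delta_\mu=\dot p=\rho(\mu)\frac{\sin s}{\sqrt R}
\]
for a continuous function $\rho$. Suppose that $\rho(\mu)=0$. Then $\dot p'=0$, which gives the polynomial identity $-2\dot c_0R=(c-c_0)\dot R$ in $c$. Putting $c=c_0$ gives $\dot c_0=0$. Hence $\dot R=0$ and $\dot\zeta=0$, contrary to \eqref{eq:zeta}. So $\rho$ has a constant sign. The sign is negative, because $\Delta_\mu(s)\le ks/2$, and for small $s>0$ this bound is the limit as $\mu\to0$.

Let $\mu\to1$. If $2m<k$, then $c_0\to+\infty$ by \eqref{A4}. If $2m>k$, the substitution $w\mapsto2K-w$ shows that $c_0\to-\infty$. In both cases $\Delta_\mu$ is eventually monotone on $[0,\pi]$. If $2m=k$, then $c_0=\beta=0$ and $I\to\infty$, so $\Delta_\mu\to0$ uniformly.
\end{proof}

\begin{theorem}\label{thm:class}
Let $m$ and $j$ be integers with $0<2j<\min(m,k-m)$, and let $w=2Km/k$. There is exactly one $\mu\in(0,1)$ such that $|c_0|<1$ and
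\begin{equation}\label{eq:close}
k\int_0^{\arccos c_0}\frac{\cos s-c_0}{\sqrt{(\cos s-\beta)^2+I}}\,ds=(m-2j)\pi .
\end{equation}
For this $\mu$, formula \eqref{eq:cn} defines an embedded circle $\Gamma_{k,m,j}$ of states with sign $(-1)^m$ and torsion angle $\lambda_{k,m,j}=\arccos c_0$. These circles are disjoint, and their union is the set of all reduced singular states with $k$ hinges.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:closure} and \eqref{eq:p}, the curve closes at $\lambda$ if and only if $\cos\lambda=c_0$ and $p(\lambda)\in\pi\Z$. Put $P(\mu)=\max_{[0,\pi]}\Delta_\mu$ and $P_0=\max(0,2m-k)\pi/2$. Then $P\ge P_0$, with strict inequality if and only if $|c_0|<1$. In that case $2P$ is the left side of \eqref{eq:close}.

By Lemma \ref{lem:mono}, the continuous function $P$ is non-increasing, is strictly decreasing while it exceeds $P_0$, and has the limits $m\pi/2$ and $P_0$. So it takes each value in $(P_0,m\pi/2)$ exactly once, and it takes no larger value. By \eqref{eq:p0}, the curve closes exactly at the values $(m-2j)\pi/2$ in this interval. These are the stated $j$.

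The list is complete by Proposition \ref{prop:stress} and Lemma \ref{lem:I}. The circles are disjoint because a non-zero solution $h$ determines $\beta$ and $I$.
\end{proof}

\section{The torsion angle as a Morse--Bott function}\label{sec:morse}

\subsection{Singular states with backtracks}
Let $L_n$ $(n\in\Z)$ be the hinges of a state with $\ell=k-2r$ hinges. Let $\nu:\Z\to\Z$ satisfy
\[
\nu(0)=0,\qquad \nu(n+1)-\nu(n)=\pm1,\qquad \nu(n+k)=\nu(n)+\ell .
\]
There are $\binom kr$ such maps. The lines $L_{\nu(n)}$ are the hinges of a state with $k$ hinges, which we call a \emph{walk} on the given state.

\begin{prop}\label{prop:smooth}
The states in $\cX^\epsilon_k$ that are not tree-like form an orientable manifold of dimension $k-5$. The critical points of $\lambda$ on it are its singular states. These are exactly the walks on reduced singular states.
\end{prop}
\begin{proof}
A walk on a singular state is singular. Conversely, take a singular state that is not tree-like, and delete backtracks until it is reduced, with $\ell$ hinges. Its stress is also a stress of the reduced state. So it is unique up to a factor, and we take it to be $\xi=X/\sin s$ as in Proposition \ref{prop:stress}.

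Attach a link to the hinge $L_n$ of the reduced state, at the angle $\kappa$ from the incoming edge. By \eqref{eq:third} and \eqref{eq:system}, the other hinge of this link is annihilated by $\xi$ if and only if
\[
\operatorname{Im}\bigl(e^{-i\kappa}(1+ih_n)\bigr)=-h_n .
\]
The only solutions are $\kappa=\kappa_n$ and $\kappa=\pi$, which give $L_{n+1}$ and $L_{n-1}$. Restoring the backtracks one at a time, we conclude that the original state is a walk.

By \eqref{eq:c0}, consecutive hinges of a walk satisfy
\begin{equation}\label{eq:omega}
(\xi\mid B_n\times B_{n+1})=\pm\sin\lambda\ne0 .
\end{equation}
Opposite steps cancel in $\sum T_n$, so \eqref{eq:c0} also gives
\begin{equation}\label{eq:trans}
(\xi\mid V'V^{-1})=\frac\ell2\,\frac{d}{ds}\Bigl(\frac{c-\cos\lambda}{\sin s}\Bigr)\Big|_{s=\lambda}=-\frac\ell2 .
\end{equation}

Let $\Psi(\lambda,\kappa)=(V(\lambda),V'(\lambda))$, viewed in the six-dimensional group of $1$-jets of unit quaternions modulo sign. Then $\cX^\epsilon_k=\Psi^{-1}(1)$. By \eqref{eq:basic}, $\partial_\kappa\Psi$ is onto at a non-singular state. At a singular state that is not tree-like, its image is the hyperplane annihilated by $\xi$, and $\partial_\lambda\Psi$ is transverse to this hyperplane by \eqref{eq:trans}. So $\Psi$ is a submersion in both cases, and $d\lambda$ vanishes on $\ker d\Psi$ exactly in the second. A regular fibre in an orientable manifold is orientable.
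\end{proof}

The \emph{index} and \emph{coindex} of a critical point are the numbers of negative and positive eigenvalues of the Hessian of $\lambda$.

\begin{lem}\label{lem:back}
Deleting a backtrack from a critical point lowers both the index and the coindex by one, and preserves the nullity.
\end{lem}
\begin{proof}
Write $S_n$ for the jet of $B_n$. The tangent space is $\{u\in\R^k\mid\sum u_nS_n=0\}$. We have $V(\kappa+u)=e^{u_1B_1/2}\cdots e^{u_kB_k/2}V(\kappa)$. Expand $\log\Psi$ to second order and pair it with $\xi$. By \eqref{eq:trans}, the Hessian is a positive multiple of
\[
Q(u)=\sum_{l<n}u_lu_n\,(\xi\mid S_l\times S_n).
\]
Relabel so that the backtrack $n$ satisfies $1<n<k$. Since $S_{n-1}=S_{n+1}$, the vector $v$ with $v_{n-1}=1$, $v_{n+1}=-1$ and all other entries zero is tangent, and
\[
Q(u+v)-Q(u)=2u_n\,(\xi\mid S_{n-1}\times S_n).
\]
The coefficient is non-zero by \eqref{eq:omega}. The function $u_n$ is not identically zero on the tangent space, because the remaining hinges span the same hyperplane. Hence $v$ is isotropic and is not in the radical of $Q$. So $Q$ is the sum of a hyperbolic plane and the form induced on $\{u_n=0\}/\R v$. The latter is the form $Q$ of the shorter state.
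\end{proof}

\subsection{The Hessian at a reduced state}
Fix a point of $\Gamma_{k,m,j}$, labelled so that $h_0\ne0$. By Lemma \ref{lem:closure} and parity, $g=(c-c_0)^2g_0$, where $g_0$ has exact degree $k-6$. From \eqref{eq:Ag} we get $kA(c-c_0)=2g'R+gR'$. It follows that
\begin{equation}\label{eq:values}
\frac{g_0R}{A}\Big|_{s=\pm\lambda}=\mp\frac{k}{4\sin\lambda},\qquad
2(c-c_0)RAg_0'=k\quad\text{at the zeros of }g_0 .
\end{equation}
Thus $g_0$ has $k-6$ simple zeros $s_i\in\C/2\pi\Z$, and the numbers $c_i=\cos s_i$ satisfy $c_i\neq c_0$ and $R(c_i)\ne0$.

Consider a smooth path in $\cX^\epsilon_k$ through our point, and conjugate its monodromy by a smooth path in $\T$ through $1$. Along the path write $c_0=\cos\lambda$ and $\vec V=(c-c_0)^2Y$. The components of $Y$ lie in $\cP_{k-4}$, and $Y=g_0X$ at the initial point. Dots now denote derivatives along the path at that point.

\begin{lem}\label{lem:hess}
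We have $\dot A=0$, $\la X,\dot Y\ra=0$, and
\begin{equation}\label{eq:hess}
\ddot\lambda=\frac{2\sin\lambda}{k^2}\sum_{i=1}^{k-6}R(c_i)(c_0-c_i)\,\la\dot Y(s_i),\dot Y(s_i)\ra .
\end{equation}
\end{lem}
\begin{proof}
Put $G=(c-c_0)^4g_0$. It has exact degree $k+2$ and has no zero in common with $A$. Differentiate $A^2+(c-c_0)^4\la Y,Y\ra=1$, using $\dot c_0=0$. We get $A\dot A+G\la X,\dot Y\ra=0$. Thus $G$ divides $\dot A\in\cP_k$, which proves the first two claims. The second derivative gives
\[
A\ddot A+G\la X,\ddot Y\ra+(c-c_0)^4\la\dot Y,\dot Y\ra=2\ddot c_0(c-c_0)^3g_0^2R .
\]
Divide by $AG$ and add the residues at the zeros of $G$ in $\C/2\pi\Z$. The first term contributes zero, because $\ddot A/G$ is $2\pi$-periodic and tends to zero as $\operatorname{Im}s\to\pm\infty$. The second term has no pole at these points. By \eqref{eq:values}, what remains is
\[
\frac2k\sum_iR(c_i)(c_i-c_0)\la\dot Y(s_i),\dot Y(s_i)\ra=\frac{k\,\ddot c_0}{\sin^2\lambda}.
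\]
Finally, $\ddot c_0=-\ddot\lambda\sin\lambda$.
\end{proof}

\begin{prop}\label{prop:index}
At each point of $\Gamma_{k,m,j}$, the Hessian of $\lambda$ has index $m-3$, coindex $k-m-3$ and nullity one.
\end{prop}
\begin{proof}
The values $y(s_i)=\dot Y(s_i)$ are orthogonal to $X(s_i)$ and obey
\[
y(\bar s)=\overline{y(s)},\qquad y(-s)=\epsilon\,e_3y(s)e_3^{-1},\qquad y(s+2\pi)=(-1)^ky(s).
\]
Let $\mathcal E$ be the real vector space of all such families of vectors at the zeros of $g_0$. The right side of \eqref{eq:hess} is a quadratic form on $\mathcal E$. It splits over the orbits of the zeros under $s\mapsto-s$ and $s\mapsto\bar s$, which are of four kinds.
\begin{enumerate}
\item Two real zeros $\pm s_i$. The summand is the real plane $X(s_i)^\perp$, and the form is definite, with the sign of $c_0-c_i$.
\item One zero $s_i\in\{0,\pi\}$. Here $X(s_i)$ is horizontal, and the symmetry makes $y(s_i)$ horizontal or makes it vertical. The summand is a line, again with the sign of $c_0-c_i$.
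\item Two zeros with $c_i$ real and $|c_i|>1$. Here $X(s_i)$ lies in the Lorentzian space $\R e_1+\R e_2+i\R e_3$, and $y(s_i)$ ranges over its orthogonal complement in that space, or over $i$ times that complement. Since $R(c_i)>0$, the signature is $(1,1)$.
\item Four zeros with $c_i\notin\R$. The form is the real part of a non-degenerate complex quadratic form on $\C^2$, so its signature is $(2,2)$.
\end{enumerate}
Thus $\dim\mathcal E=k-6$, and the form is non-degenerate.

The real zeros of $g_0$ are the points other than $\pm\lambda$ at which $p\in\pi\Z$. On $[-\lambda,\lambda]$ the function $p$ increases by $(m-2j)\pi$, and on $[\lambda,2\pi-\lambda]$ it decreases by $(k-m-2j)\pi$. So there are $m-2j-1$ real zeros with $c_i>c_0$ and $k-m-2j-1$ with $c_i<c_0$. The remaining $4(j-1)$ zeros are not real. The form on $\mathcal E$ therefore has index $(m-2j-1)+2(j-1)=m-3$ and coindex $k-m-3$.

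It remains to show that every element of $\mathcal E$ comes from a path. A path has a velocity $(u,\omega)\in T\cX^\epsilon_k\oplus\R$, where $\omega$ is the angular velocity of the conjugation. This space has dimension $k-4$, and
\[
2\dot VV^{-1}=\sum_{n=1}^ku_nB_n+\omega(B_0-\epsilon B_k),\qquad \dot V=(c-c_0)^2\dot Y .
\]
By Lemma \ref{lem:degree}, $\dot Y$ determines $(u,\omega)$. Suppose that all $\dot Y(s_i)$ vanish. Then $\dot Y=g_0W$, and degree and parity give $W=a+dc+\eta\sin s\,e_3$ with $a,d$ horizontal. The equation $\la X,W\ra=0$ at $s=0$ and $s=\pi$ confines each of $a\pm d$ to a line. Since $h_0\ne0$, it then determines $\eta$. So the map from velocities to $\mathcal E$ has a kernel of dimension at most two, and it is onto. As $\dim\cX^\epsilon_k=k-5$, the nullity is one.
\end{proof}

\begin{theorem}\label{thm:morse}
On the complement of the tree-like states in $\cX^\epsilon_k$, the torsion angle is a Morse--Bott function. Its critical set is a disjoint union of circles. For each triple of integers with
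\[
r\ge0,\qquad(-1)^m=\epsilon,\qquad0<2j<\min(m,\,k-2r-m),
\]
there are $\binom kr$ circles, formed by the walks on $\Gamma_{k-2r,m,j}$. They have critical value $\lambda_{k-2r,m,j}$, index $m-3+r$ and coindex $k-m-3-r$. There are no other critical points.
\end{theorem}
\begin{proof}
A walk on a reduced state determines $\nu$, since it turns exactly at its backtracks and most of its steps go forward. It passes forward through every $L_n$, so its curvature angles include those of the reduced state. Hence the maps $\nu$ give disjoint embedded copies of $\Gamma_{k-2r,m,j}$. The rest follows from Theorem \ref{thm:class}, Propositions \ref{prop:smooth} and \ref{prop:index}, and Lemma \ref{lem:back}.
\end{proof}

\begin{cor}\label{cor:conj}
Every Kaleidocycle given by \cite[Theorem 6.1]{KKS} is a critical point of the torsion angle. If $4\le m\le k/2$, it is neither a local minimum nor a local maximum.
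\end{cor}
\begin{proof}
By \cite[Remark 4.3 and Theorem 5.1]{KKS}, its curvature angles have the form \eqref{eq:cn} with $w=2Km/k$. So it lies on some $\Gamma_{k,m,j}$, and $k-m-3\ge m-3$.
\end{proof}

\section{Existence and connectedness for all torsion angles}\label{sec:main}

Let $k\ge6$, and put $\lambda_k=\lambda_{k,3,1}$. We use the following standard fact about a proper Morse--Bott function $f$ \cite{Bott}. Up to homotopy, $f^{-1}[a,b]$ is obtained from $f^{-1}(a)$ by attaching one disc bundle for each critical circle with value in $(a,b]$, of rank equal to the index. Likewise it is obtained from $f^{-1}(b)$ by using the values in $[a,b)$ and the coindices. A bundle of positive rank creates no new component, and a bundle of rank at least two does not change the set of components.

We also use a consequence of \eqref{eq:c0Z} and Theorem \ref{thm:morse}: on every critical circle,
\begin{equation}\label{eq:sign}
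\operatorname{sgn}(\text{coindex}-\text{index})=\operatorname{sgn}(k-2r-2m)=\operatorname{sgn}\cos\lambda .
\end{equation}

\subsection{Non-oriented Kaleidocycles}

\begin{prop}\label{prop:nonor}
The image of $\lambda$ on $\cX^-_k$ is $J^-_k$, and the minimum is attained exactly on $\Gamma_{k,3,1}$. If $k\ge8$ is even, all levels are connected. If $k\ge9$ is odd, the levels $\lambda\le\lambda_{k,k-4,1}$ are connected.
\end{prop}
\begin{proof}
There are no tree-like states, and $b_k=-b_0$ implies $\lambda\ge\pi/k$. So $\lambda$ attains a minimum on each component of $\cX^-_k$. The only critical circle of index zero is $\Gamma_{k,3,1}$. Hence $\cX^-_k$ is connected, and this circle is the minimum set. For even $k$ the image is symmetric about $\pi/2$ by duality. For odd $k$ the number $k-2r-m$ is even, hence at least $4$. No coindex is then zero, so there is no maximum, and the image is $[\lambda_k,\pi)$ by properness.

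Take $a=\lambda_k$ in the fact above. It shows that the level $b$ is connected if no circle of coindex at most one has its value below $b$. For even $k\ge8$, index and coindex add up to at least $2$, so such a circle has value at least $\pi/2$ by \eqref{eq:sign}. Thus the levels $b\le\pi/2$ are connected, and duality gives the others. For odd $k$ the only such circle is $\Gamma_{k,k-4,1}$.
\end{proof}

\subsection{Crossing the circle of index one}
For odd $k$ we pass to the oriented case by duality. The remaining circle becomes $\Gamma=\Gamma_{k,4,1}$, the only critical circle in $\cX^+_k$ of index at most one.

We use the involution $\iota$ of $\cX^+_k$ given by $(\iota\kappa)_n=-\kappa_{-n}$. Let $\dagger$ be the anti-automorphism of the quaternions that fixes $1,e_1,e_2$ and negates $e_3$. The monodromy of $\iota\kappa$ is $\T$-conjugate to $V^\dagger$, so $\iota$ preserves each level.

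\begin{lem}\label{lem:inv}
If $k\ge9$ is odd and $\lambda$ is small, then $\cM^+_{k,\lambda}$ has an $\iota$-invariant component.
\end{lem}
\begin{proof}
Put $x=\cos(s/2)$, $x_0=\cos(\lambda/2)$ and
\[
a(x)=C\int_0^x(x_0^2-y^2)^3(x_1^2-y^2)\,dy .
\]
The integral over $[x_0,1]$ is positive for $x_1=x_0$ and negative for $x_1=1$. So we can choose $x_1\in(x_0,1)$ and $C>0$ such that $a(x_0)=a(1)=1$. The odd polynomial $a$ increases on $[0,x_0]$, decreases on $[x_0,x_1]$ and increases afterwards. As $\lambda\to0$, $a(x_1)\to1$. Hence, for small $\lambda$, we have $|a|\le1$ on $[-1,1]$ and $|a|\ge1$ on the rest of $\R$. Also, $a$ is imaginary on the imaginary axis.

Therefore $(1-a^2)/(1-x^2)$ is a polynomial of degree $8$ in $x^2$ that is non-negative for all real values of $x^2$. It is a sum of two squares, so it equals $|H(x^2)|^2$ for a horizontal polynomial $H$ of degree $4$. Then
\[
U=a(x)+\sin(s/2)\,H(x^2)
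\]
lies in $\mathcal U_9\subset\mathcal U_k$. Its vector part has a double zero at $\lambda$, because $1-a$ has a fourfold zero at $x_0$. By Lemmas \ref{lem:closure} and \ref{lem:factor}, $\Sigma(\{U\})$ is a non-empty connected subset of $\cM^+_{k,\lambda}$. It is $\iota$-invariant, since $U^\dagger=U$.
\end{proof}

\begin{prop}\label{prop:odd}
If $k\ge9$ is odd, all levels of $\lambda$ on $\cX^+_k$ are connected.
\end{prop}
\begin{proof}
Put $\lambda_*=\lambda_{k,4,1}<\pi/2$. The levels $\lambda\ge\lambda_*$ are connected by Proposition \ref{prop:nonor} and duality. Let $\mathcal Y\subset\cX^+_k$ be the set where $\lambda<\lambda_*$. By \eqref{eq:sign}, each critical circle in $\mathcal Y$ has coindex $>$ index $\ge2$. So the inclusion of any level into $\mathcal Y$ is a bijection on components, and it suffices to prove that $\mathcal Y$ is connected.

Choose an $\iota$-invariant metric, and let $D$ be the descending manifold of $\Gamma$ down to the level $\lambda_*-\delta$, for small $\delta>0$. It is an interval bundle over $\Gamma$. It is $\iota$-invariant, because $\Gamma$ is the only circle of index one. The set $\{\lambda_*-\delta\le\lambda\le\lambda_*\}$ is connected, since its top level is connected and the coindices there are positive. It arises from its bottom level by attaching $D$, and possibly bundles of higher rank. Hence every component of $\mathcal Y$ meets $\partial D$.

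Consider $\varphi=\sin(\kappa_1+\dots+\kappa_k)$. Since $V(0)=\exp(\sum\kappa_ne_3/2)$, the function $\varphi$ vanishes on $\Gamma$ by \eqref{eq:p0}, and $d\varphi=0$ on a tangent vector at $\Gamma$ implies $\dot Y(0)=0$. For $(m,j)=(4,1)$ all zeros of $g_0$ are real, and the only one in $(-\lambda_*,\lambda_*)$ is $s=0$. So by \eqref{eq:hess} the Hessian is non-negative on $\ker d\varphi$. Therefore $d\varphi\neq0$ in the fibre direction of $D$, and $\partial D$ consists of two circles on which $\varphi$ has opposite signs. Since $\varphi\circ\iota=-\varphi$, the involution exchanges them.

By Lemma \ref{lem:inv}, some component of $\mathcal Y$ is $\iota$-invariant. It contains both circles of $\partial D$, so it is the only component.
\end{proof}

\subsection{Oriented Kaleidocycles with an even number of hinges}
Here tree-like states occur at every angle, and we work at a fixed $\lambda$. Put $c_0=\cos\lambda$. Each element of $\mathcal U_k$ has the form
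\[
U=a(c)+D(c)\,e_3+\sin s\,H(c),
\]
where $a,D$ are real polynomials of degree at most $k/2$, and $H$ is a horizontal polynomial of degree at most $k/2-1$. Let $\cN$ consist of those $U$ for which $a(c_0)=1$ and $(c-c_0)^2$ divides $D$ and $H$. This is a compact real algebraic set containing $1$, and $\Sigma(\cN)=\cM^+_{k,\lambda}$. Put $\phi_\tau(c)=c_0+\tau(c-c_0)$.

\begin{lem}\label{lem:dilate}
Let $U\in\cN$ and $U\ne1$. For $\tau\le1$ close to $1$, there is a continuous family $U_\tau\in\cN$ with $U_1=U$ and with scalar part $a\circ\phi_\tau$.
\end{lem}
\begin{proof}
We have $H\ne0$, since $a^2+D^2=1$ has only constant solutions. Let $f$ be the greatest common divisor of $D$ and the two components of $H$. Write
\begin{gather*}
D=fD_0,\qquad H=fH_0,\\
d=\max(\deg D_0,\,1+\deg H_0),\qquad N=D_0^2+(1-c^2)|H_0|^2 .
\end{gather*}
Put $c_\pm=\phi_\tau(\pm1)\in[-1,1]$ and $q_\tau=(c_+-c)(c-c_-)$. Since $N(c_\pm)\ge0$, there is a polynomial $L_\tau$ of degree at most one, continuous in $\tau$, with $L_\tau(c_\pm)^2=N(c_\pm)$ and $L_1(\pm1)=D_0(\pm1)$. We solve
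\begin{equation}\label{eq:lift}
2L_\tau M+q_\tau M^2+|W|^2=(N-L_\tau^2)/q_\tau
\end{equation}
for a real polynomial $M$ of degree at most $d-2$ and a horizontal polynomial $W$ of degree at most $d-1$. Both sides are polynomials of degree at most $2d-2$.

For $\tau=1$ a solution is $M=(D_0-L_1)/q_1$, $W=H_0$. The linearisation there is
\[
(\dot M,\dot W)\mapsto2D_0\dot M+2\la H_0,\dot W\ra .
\]
View $D_0$ and the components of $H_0$ as binary forms of degrees $d,d-1,d-1$. They have no common projective zero. By Sylvester's resultant, two coprime binary forms of degrees $d_1,d_2$ generate all forms of degree at least $d_1+d_2-1$. If $D_0\ne0$, apply this to $D_0$ and a generic linear combination of the components of $H_0$. If $D_0=0$, apply it to the two components. In both cases the linearisation is onto. The implicit function theorem, with the coefficients of \eqref{eq:lift} as parameters, gives a continuous solution $M_\tau,W_\tau$.

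Now $(L_\tau+q_\tau M_\tau)^2+q_\tau|W_\tau|^2=N$, $a^2+f^2N=1$ and $q_\tau\circ\phi_\tau=\tau^2(1-c^2)$. Hence
\[
U_\tau=\bigl(a+f\,(L_\tau+q_\tau M_\tau)\,e_3\bigr)\circ\phi_\tau+\tau\sin s\,(fW_\tau)\circ\phi_\tau
\]
has norm one. It lies in $\cN$, because $\deg f+d\le k/2$ and $(c-c_0)^2$ divides $f$.
\end{proof}

\begin{prop}\label{prop:even}
For even $k\ge6$ and every $\lambda$, the space $\cM^+_{k,\lambda}$ is connected. It contains a state that is not tree-like if and only if $k\ge8$.
\end{prop}
\begin{proof}
On any component of $\cN$, the function $\sum_{l\ge1}\bigl(\frac{d^la}{dc^l}(c_0)\bigr)^2$ attains a minimum. If $U\ne1$, then $a$ is not constant, and Lemma \ref{lem:dilate} strictly lowers this function within the component. So every component contains $1$. Thus $\cN$ is connected, and Lemma \ref{lem:factor} applies.

For $U\in\cN$, the polynomial $1-a$ is divisible by $(c-c_0)^4$. So $a\equiv1$ when $k=6$. For $k\ge8$ take $a=1-(c-c_0)^4/8$. The Markov--Luk\'acs theorem \cite[Theorem 1.21.1]{Sz} states that a polynomial of degree $2n$ that is non-negative on $[-1,1]$ equals $D^2+(1-c^2)H_1^2$ with $\deg D\le n$ and $\deg H_1\le n-1$. Apply it to $1-a^2$. Both $D$ and $H_1$ vanish twice at $c_0$, so $a+De_3+\sin s\,H_1e_1\in\cN$.
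\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $k\ge6$, let $\lambda_k=\lambda_{k,3,1}$ be given by Theorem \ref{thm:class}, and let $J^\epsilon_k$ be the interval in \eqref{eq:J}.
\begin{enumerate}
\item The space $\cM^\epsilon_{k,\lambda}$ is non-empty if and only if $\lambda\in J^\epsilon_k$. Each of its points lies on an embedded circle in it.
\item For $\lambda\in J^\epsilon_k$ it is connected, unless $k=7$ and $\lambda$ is an interior point. In that case it consists of two circles.
\item At an interior point of $J^\epsilon_k$ its dimension is $k-6$, except that $\dim\cM^+_{6,\lambda}=2$ and $\dim\cM^+_{8,\lambda}=3$. At an end point belonging to $J^\epsilon_k$ it is a circle.
\item If $k\ge7$, $\lambda>\lambda_k$, and $(\lambda_k,\lambda]$ contains no critical value on $\cX^-_k$, then $\cM^-_{k,\lambda}$ is diffeomorphic to $S^1\times S^{k-7}$.
\end{enumerate}
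\end{theorem}
\begin{proof}
The intervals, the description at their end points, and (2) for $k\ne7$ follow from Propositions \ref{prop:nonor}, \ref{prop:odd} and \ref{prop:even} by duality. Here $J^-_6=\{\pi/2\}$ by \eqref{eq:c0Z}.

The level in (4) is the normal sphere bundle of the minimum circle. It is trivial because $\cX^-_k$ is orientable. For $k=7$ there is no other critical circle in $\cX^-_7$, which completes (2).

For (3), consider a state that is not tree-like, at an interior angle. If it is non-singular, the level is locally a manifold of dimension $k-6$. If it is singular, its index and coindex are positive, since a circle of index or coindex zero lies at an end point. By the Morse--Bott lemma, the level is then locally the product of a line and the null cone of a non-degenerate indefinite form in $k-6$ variables. This again has dimension $k-6$. The tree-like states have dimension $k/2-1$, which exceeds $k-6$ only for $k=6,8$. Together with Proposition \ref{prop:even}, this gives (3).

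Finally, a tree-like state lies on a torus of positive dimension, and any other singular state lies on a critical circle. Near each remaining state the level is a manifold of dimension $k-6$. For $k\ge8$ it contains a small circle through the state. For $k=7$ we use (2), and for $k=6$ no state remains.
\end{proof}

\begin{remark}
In \cite{Ka} and \cite[\S2.2]{KKS}, the self-linking number is used to distinguish components. That number is locally constant as long as the central curve stays embedded. Theorem \ref{thm:main} shows that for $k\ge8$ it does not separate the space \eqref{eq:M}, in which the curve may cross itself. We do not determine the components of the subset of embedded states, nor the singularities at tree-like states.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}
Let $k=2m$. Then $w=K$, $c_0=\beta=0$ and $I=\mu^2/\mu_*^2$. The integral in \eqref{eq:close} equals $\arcsin\mu_*$, so
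\[
\lambda_{2m,m,j}=\frac\pi2,\qquad\mu=\sin\frac{\pi j}{m}\qquad(0<2j<m).
\]
For $m=3$ this is the classical $6$-Kaleidocycle, with $\mu=\sqrt3/2$.
\end{example}

\begin{example}
The closed $3$-manifold $\cX^-_8$ has ten critical circles: the minimum, the maximum, and eight circles of walks on the classical $6$-Kaleidocycle. Hence $\cM^-_{8,\lambda}$ is a torus for every interior angle $\lambda\ne\pi/2$. At $\lambda=\pi/2$ it is a connected surface in which two sheets cross along each of eight circles.
\end{example}

\begin{example}
For $k=15$ and $m=5$ there are exactly two reduced critical circles, with $j=1$ and $j=2$. Both have index $2$ and coindex $7$. The Kaleidocycle with these parameters in \cite[\S7]{KKS}, reported there from numerical experiments to be a local minimum of the torsion angle, is therefore a saddle point.
\end{example}

\appendix
\section{Identities of Jacobi elliptic functions}\label{app}

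Let $\mu\in(0,1)$ be the modulus, let $\mu_*=\sqrt{1-\mu^2}$, and let $K,E$ be the complete elliptic integrals. Jacobi's zeta function $Z(u)=\int_0^u\dn^2v\,dv-Eu/K$ is odd, $2K$-periodic, and positive on $(0,K)$. The following addition formulas are classical \cite[Chapter XXII]{WW}:
\begin{gather}
\cn(u\pm w)=\frac{\cn u\cn w\mp\sn u\dn u\sn w\dn w}{\dn^2w+\mu^2\sn^2w\cn^2u},\label{A1}\\
\cn w-\cn u\cn(u+w)=\dn w\sn u\sn(u+w),\label{A2}\\
\mu^2\sn w\sn u\sn(u+w)=Z(u)+Z(w)-Z(u+w).\label{A3}
\end{gather}
As $\mu\to0$, we have $K\to\pi/2$, $\cn\to\cos$, $\dn\to1$ and $Z\to0$. As $\mu\to1$, we have $K\to\infty$, $E\to1$, and $\dn\to\operatorname{sech}$ locally uniformly. The function $\dn$ decreases on $[0,K]$, and $\int_0^K\dn^2=E$. It follows that, for $w=2Kx$ with fixed $0<x<1/2$,
\begin{equation}\label{A4}
\sn w\to1,\qquad\dn w\to0,\qquad Z(w)\to1-2x\qquad(\mu\to1).
\end{equation}

\end{document}
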